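\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rH}{\widetilde{\mathrm{H}}}

\title[Betti numbers of monomial curves and the characteristic]{The least embedding dimension in which Betti numbers of monomial curves depend on the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $p$, let $\nu(p)$ be the least embedding dimension of a numerical semigroup whose semigroup ring has different Betti numbers in characteristic $p$ and in characteristic $0$. It is proved that $\nu(2)=6$, that $\nu(3)=8$, and that $\nu(p)$ has the exact order of growth $\log\log p$. The last assertion rests on a realization theorem: the suspension of any simplicial complex on $n$ vertices is homotopy equivalent to a squarefree divisor complex of a numerical semigroup with $5n+5$ generators.
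\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out how many generators a numerical semigroup must have before the Betti numbers of its semigroup ring can detect a given prime characteristic.

That the minimal free resolution of a combinatorially defined ring may depend on the base field has been known since the example of G. Reisner \cite{R}, the Stanley--Reisner ring of the six-vertex projective plane. For each class of such rings one may ask where the phenomenon begins. For monomial ideals it begins with six variables, and for edge ideals of graphs M. Katzman \cite{Kat} showed that it begins with eleven. For numerical semigroup rings, the dependence was established in 1997 by W. Bruns and J. Herzog \cite{BH}; see \cite{MS} for a survey of problems on the Betti numbers of these rings. Here it is less clear how to produce small examples, because $n$ integers have to control all the relations at once.

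To state the problem precisely, let $H=\langle a_1,\ldots,a_n\rangle\subseteq\N$ be a numerical semigroup minimally generated by $a_1,\ldots,a_n$. The number $n$ is its embedding dimension. For a field $k$, we regard $k[H]$ as a graded module over $P=k[X_1,\ldots,X_n]$, where $\deg X_i=a_i$, and we set
$$\beta^k_{i,h}(H)=\dim_k\operatorname{Tor}^P_i(k[H],k)_h,\qquad \beta^k_i(H)=\sum_{h\in H}\beta^k_{i,h}(H).$$

\begin{definition}\label{1.1}
For a prime $p$, we denote by $\nu(p)$ the least embedding dimension of a numerical semigroup $H$ such that $\beta_i^{\mathbb{F}_p}(H)\ne\beta_i^{\Q}(H)$ for some $i$.
\end{definition}

The Betti numbers are governed by the \emph{squarefree divisor complexes}
$$\Delta_h=\Big\{F\subseteq\{1,\ldots,n\}\ \Big|\ h-\sum_{i\in F}a_i\in H\Big\}\qquad(h\in H).$$
We recall what is known about them.

\begin{thm}[\cite{CM,BH}]\label{1.2}
\begin{enumerate}[{\rm (1)}]
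\item One has $\beta^k_{i,h}(H)=\dim_k\rH_{i-1}(\Delta_h;k)$ for all $i$ and $h$. The same formula holds for every positive affine semigroup.
\item Every simplicial complex is homotopy equivalent to a squarefree divisor complex of some numerical semigroup.
\end{enumerate}
\end{thm}

Assertion (2), due to Bruns and Herzog, shows that $\nu(p)$ is finite. In their construction the number of generators grows with the number of facets of the given complex, which can be exponential in the number of vertices. Applied to the usual two-dimensional complexes with first homology $\Z/p\Z$, it leads to an upper bound for $\nu(p)$ of order $\log p$. On the other hand, the lower bound coming from Assertion (1) is only of order $\log\log p$. We close this gap, and we find the first two values of $\nu$. We are not aware of an earlier determination of $\nu(p)$ for any $p$.

\begin{thm}\label{1.3}
\begin{enumerate}[{\rm (1)}]
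\item $\nu(2)=6$ and $\nu(3)=8$. Moreover, $\nu(p)\ge 8$ for every odd prime $p$.
\item There are absolute constants $c_1,c_2>0$ such that
$$c_1\log\log p\le\nu(p)\le c_2\log\log p$$
for every odd prime $p$.
\item For every $n\ge\nu(p)$, there is a numerical semigroup of embedding dimension $n$ whose Betti numbers in characteristic $p$ differ from those in characteristic $0$.
\end{enumerate}
\end{thm}

For instance, the Betti numbers of $\langle 11,15,16,17,19,20\rangle$ change in characteristic $2$. We do not determine the individual values $\nu(p)$ for $p\ge5$, nor the best constants in Assertion (2). The upper bound in that assertion comes from the following result, in which the number of generators no longer depends on the number of facets.

\begin{thm}\label{1.4}
Let $\Delta$ be a simplicial complex on $n\ge1$ vertices. Then there exist a numerical semigroup $H$ of embedding dimension $5n+5$ and an element $h\in H$ such that $\Delta_h$ is homotopy equivalent to the suspension of $\Delta$. In particular,
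$$\beta^k_{i,h}(H)=\dim_k\rH_{i-2}(\Delta;k)$$
for every field $k$ and every $i$.
\end{thm}

Linear growth is the best possible. Indeed, if $\Delta$ is the boundary of the simplex on $n$ vertices, then its suspension is an $(n-1)$-sphere, which requires $n+1$ vertices.

The paper is arranged as follows. Section 2 reduces the problem to systems of linear equations and records the general lower bound. Section 3 contains the proofs of Theorem \ref{1.4} and of Theorem \ref{1.3} (2). In Section 4 we examine semigroups with at most seven generators. In Section 5 we construct an explicit family which attains the bounds for $p=2$ and $p=3$.

Throughout, $\N$ is the set of non-negative integers, $[n]=\{1,\ldots,n\}$, and $\log$ is the natural logarithm. Simplicial complexes are finite and contain the empty set; a complex on $[n]$ need not use every vertex. Homology is taken with integer coefficients unless a field is indicated. A \emph{factorization} of $h\in H$ is a vector $u\in\N^n$ with $\sum_i u_ia_i=h$, and its \emph{support} is $\{i\mid u_i>0\}$. Thus $\Delta_h$ is generated by the supports of the factorizations of $h$.

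\section{Preliminaries}

We say that a simplicial complex \emph{has $p$-torsion} if one of its homology groups contains an element of order $p$. Theorem \ref{1.2} (1) and the universal coefficient theorem give the following.

\begin{lemma}\label{2.1}
One has $\beta^{\mathbb{F}_p}_{i,h}(H)\ge\beta^{\Q}_{i,h}(H)$ for all $i$ and $h$. Furthermore, $\beta^{\mathbb{F}_p}_i(H)\neq\beta^{\Q}_i(H)$ for some $i$ if and only if $\Delta_h$ has $p$-torsion for some $h\in H$.
\end{lemma}

The next lemma allows us to work with several equations in place of one. The first half of its proof is the classical aggregation of linear Diophantine equations; compare the passage from affine to numerical semigroups in \cite{BH}.

\begin{lemma}\label{2.2}
Let $A$ be an integer matrix with $n\ge2$ columns and let $b\ne0$ be an integer vector. Assume that $Z=\{u\in\N^n\mid Au=b\}$ is finite and non-empty. Then there exist a numerical semigroup $H$ of embedding dimension $n$ and an element $h\in H$ such that $\Delta_h$ is generated by the supports of the elements of $Z$.
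\end{lemma}

\begin{proof}
Since $Z$ is finite and non-empty, the kernel of $A$ contains no non-zero non-negative vector. By Gordan's theorem, there is an integer row vector $\mu$ such that all the entries of $\omega=\mu A$ are positive. Put $w=\mu b>0$. The set $Y=\{u\in\N^n\mid\omega u=w\}$ is finite and contains $Z$. We choose an integer row vector $\lambda$ such that $\lambda(Au-b)\ne0$ for all $u\in Y\setminus Z$, and a constant $C>0$ such that $|\lambda Au|\le C\,\omega u$ for all $u\in\N^n$.

If $u\in\N^n\setminus Y$, then $\omega u\le(w+1)|\omega u-w|$, whence
$$|\lambda(Au-b)|\le\big(C(w+1)+|\lambda b|\big)\,|\omega u-w|.$$
Take an integer $N>C(w+1)+|\lambda b|$ and set $a=(N\mu+\lambda)A$ and $g=(N\mu+\lambda)b$. The entries $a_i$ of $a$ are positive, and
$$au-g=N(\omega u-w)+\lambda(Au-b)$$
vanishes for $u\in\N^n$ exactly when $u\in Z$. Dividing $a$ and $g$ by $\gcd(a_1,\ldots,a_n)$, we may assume that this greatest common divisor is $1$.

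Now choose distinct primes $q_1,\ldots,q_n$ not dividing $a_1\cdots a_n$, and put $Q=q_1\cdots q_n$, $a_i'=a_iQ/q_i$, and $h=gQ$. The prime $q_i$ divides $a_j'$ if and only if $j\ne i$. Therefore $\gcd(a_1',\ldots,a_n')=1$, and the $a_i'$ minimally generate a numerical semigroup $H$. For the same reason, the $i$-th entry of any factorization of $h$ is divisible by $q_i$. Hence the factorizations of $h$ are the vectors $(q_1u_1,\ldots,q_nu_n)$ with $u\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3} {\rm (3)}]
Let $\nu=\nu(p)$, and take $h\in\langle a_1,\ldots,a_\nu\rangle$ such that $\Delta_h$ has $p$-torsion. Apply Lemma \ref{2.2} to the system $\sum_{i=1}^\nu a_iu_i=h$, $u_{\nu+1}=\cdots=u_n=0$, and use Lemma \ref{2.1}.
\end{proof}

The general lower bound is the standard estimate of torsion by determinants (cf.\ \cite{Kal,N}).

\begin{prop}\label{2.3}
One has $\nu(p)\ge(\log\log p)/\log4$.
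\end{prop}

\begin{proof}
Put $n=\nu(p)$. By Lemma \ref{2.1}, some complex on $[n]$ has $p$-torsion. Hence $p$ divides a non-zero minor of one of its boundary matrices. This minor has at most $2^n$ columns, each of Euclidean length at most $\sqrt n$. Hadamard's inequality yields $\log p\le2^{n-1}\log n\le4^n$.
\end{proof}

\section{Realization of simplicial complexes}

In this section we prove Theorem \ref{1.4}. We store the list of non-faces of $\Delta$ in the binary digits of a single integer $T$. Given a subset $F$ of $[n]$, a system of $O(n)$ linear equations shifts the digit belonging to $F$ into a fixed position and tests it. The shifts are switched on and off by a large constant $M$, as is customary in integer programming.

\begin{proof}[Proof of Theorem \ref{1.4}]
Let $\Delta$ be a complex on $[n]$. Put $L=2^n$ and $M=4^L$. For $F\subseteq[n]$, let
$$t(F)=\sum_{i\in[n]\setminus F}2^{i-1}.$$
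Then $t$ is a bijection from the set of subsets of $[n]$ onto $\{0,1,\ldots,L-1\}$. We set
$$T=\sum_{F\subseteq[n],\ F\notin\Delta}2^{L-1-t(F)},$$
so that $0\le T<2^L$.

We introduce $5n+5$ unknowns
$$x_i,\ z_i,\ z_i',\ s_i,\ s_i'\quad(1\le i\le n),\qquad v,\ w,\ q,\ y,\ y',$$
and the linear forms $\rho_0=Tv$ and $\rho_i=2^{2^{i-1}}z_i+z_i'$ $(1\le i\le n)$. Consider the following system, in which $i$ runs over $[n]$.
\begin{align}
v+w&=1,\label{e1}\\
z_i+z_i'&=\rho_{i-1},\label{e2}\\
z_i+s_i&=M(1-x_i),\label{e3}\\
z_i'+s_i'&=M(x_i-w),\label{e4}\\
2^Lq+y&=\rho_n,\label{e5}\\
y+y'&=(2^{L-1}-1)v.\label{e6}
\end{align}
Let us determine its solutions in non-negative integers. By \eqref{e1}, there are two cases.

Suppose that $v=0$ and $w=1$. Equations \eqref{e3} and \eqref{e4} force $x_i=1$ and $z_i=z_i'=s_i=s_i'=0$ for all $i$. Then \eqref{e2} holds, and \eqref{e5} and \eqref{e6} give $q=y=y'=0$. Thus there is exactly one such solution, and its support is $\{x_1,\ldots,x_n,w\}$.

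Suppose that $v=1$ and $w=0$. By \eqref{e3}, each $x_i$ is $0$ or $1$. We fix these values and put $F=\{i\mid x_i=1\}$. If $i\in F$, then \eqref{e3} and \eqref{e2} give $z_i=0$ and $z_i'=\rho_{i-1}$, whence $\rho_i=\rho_{i-1}$. If $i\notin F$, then \eqref{e4} and \eqref{e2} give $z_i'=0$ and $z_i=\rho_{i-1}$, whence $\rho_i=2^{2^{i-1}}\rho_{i-1}$. Consequently
$$T=\rho_0\le\rho_1\le\cdots\le\rho_n=2^{t(F)}T<M.$$
These inequalities show that the resulting values of $s_i$ and $s_i'$ are non-negative. Hence \eqref{e2}--\eqref{e4} have exactly one solution for each $F\subseteq[n]$. Equations \eqref{e5} and \eqref{e6} are solvable, and then uniquely, if and only if the remainder of $2^{t(F)}T$ modulo $2^L$ is less than $2^{L-1}$. This means that $2^{L-1-t(F)}$ does not occur in the binary expansion of $T$, that is, $F\in\Delta$.

Therefore the set of solutions is finite and non-empty. Let $\Gamma$ be the complex generated by their supports. We have $\Gamma=\Gamma_0\cup\Gamma_1$, where $\Gamma_0$ is the full simplex on $\{x_1,\ldots,x_n,w\}$ and $\Gamma_1$ is generated by the supports of the solutions with $v=1$. The complex $\Gamma_1$ is a cone with apex $v$, and $\Gamma_0\cap\Gamma_1=\Delta$ once $x_i$ is identified with $i$. Since $\Gamma_0$ and $\Gamma_1$ are contractible, $\Gamma$ is homotopy equivalent to the suspension of $\Delta$. Lemma \ref{2.2} provides $H$ and $h$ with $\Delta_h=\Gamma$, and the formula for the Betti numbers follows from Theorem \ref{1.2} (1).
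\end{proof}

To apply the theorem, we need complexes with $p$-torsion and very few vertices. In a fixed dimension $d\ge2$, the least number of vertices needed for $p$-torsion in $\rH_{d-1}$ has order $(\log p)^{1/d}$, by a theorem of A. Newman \cite{N}. We therefore have to let the dimension grow. The first step in the proof below is the usual probabilistic construction of a cover-free family (cf.\ \cite{EFF}).

\begin{lemma}\label{3.1}
Let $K$ be a simplicial complex of dimension at most two with $N\ge2$ vertices, and put $r=\lceil64\log N\rceil$. Then there is a simplicial complex $\Delta$ on $2r$ vertices such that $\rH_i(\Delta)\cong\rH^{\,r-2-i}(K)$ for all $i$.
\end{lemma}

\begin{proof}
For each vertex $x$ of $K$, choose a subset $S_x\subseteq[r]$ uniformly and independently at random. For $\sigma\in K$, put $S_\sigma=\bigcup_{x\in\sigma}S_x$. If $x\notin\sigma$, then the probability that $S_x\subseteq S_\sigma$ is at most $(15/16)^r<N^{-4}$, because $|\sigma|\le3$. There are at most $N^4$ such pairs $(x,\sigma)$. Hence we may fix the sets $S_x$ so that none of these inclusions holds.

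For $T\subseteq[r]$, let $\varphi(T)=\{x\mid S_x\subseteq T\}$. Then $\varphi(S_\sigma)=\sigma$ for every $\sigma\in K$, including $\sigma=\emptyset$. Consider the poset
$$U=\{T\subseteq[r]\mid\emptyset\ne\varphi(T)\in K\}.$$
The maps $T\mapsto\varphi(T)$ and $\sigma\mapsto S_\sigma$ between $U$ and $K\setminus\{\emptyset\}$ preserve inclusions, and they satisfy $\varphi(S_\sigma)=\sigma$ and $S_{\varphi(T)}\subseteq T$. Comparable order-preserving maps are homotopic (see \cite{B}), so the order complex of $U$ is homotopy equivalent to $K$.

We identify the subsets of $[r]$ with the vertices of the cube $[0,1]^r$. Let $X$ be the union of those faces of the cube all of whose vertices lie in $U$. The chains of subsets of $[r]$ triangulate the cube, and the smallest face containing a chain $T_0\subset\cdots\subset T_j$ has as its vertices the sets between $T_0$ and $T_j$. Every set lying between two members of $U$ belongs to $U$. Hence the order complex of $U$ triangulates $X$, and $X$ is homotopy equivalent to $K$. Since $\emptyset\notin U$, the set $X$ lies in the boundary of the cube.

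The non-empty proper faces of the cube which are not contained in $X$ correspond, under polarity, to the non-empty faces of a subcomplex $\Delta$ of the boundary of the $r$-dimensional cross-polytope. This is a simplicial complex on $2r$ vertices. In the barycentric subdivision of the boundary of the cube, the subdivisions of $X$ and $\Delta$ are the induced subcomplexes on complementary sets of vertices. Alexander duality in this $(r-1)$-sphere gives $\rH_i(\Delta)\cong\rH^{\,r-2-i}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3} {\rm (2)}]
The lower bound is Proposition \ref{2.3}. For the upper bound we start from the familiar construction by repeated doubling (cf.\ \cite{N}). Let $p=\sum_{i=0}^\ell\varepsilon_i2^i$ be the binary expansion of $p$, and consider the two-dimensional cell complex of the presentation
$$\big\langle g_0,\ldots,g_\ell\ \big|\ g_i^2g_{i+1}^{-1}\ (0\le i<\ell),\ \ g_0^{\varepsilon_0}g_1^{\varepsilon_1}\cdots g_\ell^{\varepsilon_\ell}\big\rangle.$$
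Its first homology group is $\Z/p\Z$. The relators have total length at most $4\ell+1$, so it has a triangulation $K$ with $O(\log p)$ vertices. The group $\rH^2(K)$ contains an element of order $p$. By Lemma \ref{3.1}, there is a complex with $p$-torsion on $O(\log\log p)$ vertices. Theorem \ref{1.4} and Lemma \ref{2.1} now show that $\nu(p)=O(\log\log p)$.
\end{proof}

\section{The case of at most seven generators}

In this section we prove the lower bounds in Theorem \ref{1.3} (1). We write $\Pi$ for the unique triangulation of the real projective plane with six vertices. It contains all $15$ edges, and of any two complementary triples of vertices, exactly one is a face of $\Pi$.

The following statement is purely topological, and it is well known for at most six vertices. For seven vertices it is close to a theorem of B. Bagchi and B. Datta \cite{BD}, which says that an $\mathbb{F}_2$-acyclic complex with at most seven vertices is collapsible. We give a direct proof.

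\begin{prop}\label{4.1}
Let $\Delta$ be a simplicial complex on $[n]$, where $n\le7$, and suppose that $\Delta$ has $p$-torsion. Then $p=2$ and $n\ge6$. If $n=6$, then $\Delta\cong\Pi$.
\end{prop}

\begin{proof}
Suppose that $\rH_i(\Delta)$ contains an element of order $p$. By combinatorial Alexander duality \cite{BT} and the universal coefficient theorem, so does $\rH_{n-4-i}(\Delta^\vee)$, where $\Delta^\vee$ is the Alexander dual of $\Delta$. Reduced homology in non-positive degrees is free, so $1\le i\le n-5$. Thus $n\ge6$, and $i=1$ if $n=6$. If $n=7$, we may also assume that $i=1$, passing to $\Delta^\vee$ if necessary.

The second boundary matrix of $\Delta$ then has smaller rank over $\mathbb{F}_p$ than over $\Q$. Hence there is a set $\mathcal{C}$ of triangles of $\Delta$ whose boundaries are linearly independent over $\Q$ and dependent over $\mathbb{F}_p$. We take $\mathcal{C}$ minimal, and write
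$$\sum_{\tau\in\mathcal{C}}c_\tau\,\partial\tau=0\qquad(0\ne c_\tau\in\mathbb{F}_p).$$
Let $f_0,f_1,f_2$ be the numbers of vertices, edges, and triangles of the complex generated by $\mathcal{C}$. This complex is connected by minimality. For an edge $e$ of it, let $\deg e$ be the number of members of $\mathcal{C}$ containing $e$; then $\deg e\ge2$. Independence over $\Q$ gives $f_2\le f_1-f_0+1\le\binom{f_0-1}{2}$. Therefore
\begin{equation}\label{excess}
0\le\sum_e(\deg e-2)=3f_2-2f_1\le f_2-2(f_0-1)\le\frac{(f_0-1)(f_0-6)}{2}\le3.
\end{equation}

Assume that $p$ is odd. We divide $\mathcal{C}$ into classes by the equivalence relation generated by sharing an edge of degree $2$. Within one class, the coefficients $c_\tau$ agree up to sign. These signs define an integral chain $z=\sum\pm\tau$ on the class. The coefficient of an edge of degree $2$ in $\partial z$ belongs to $\{0,\pm2\}$ and is divisible by $p$, so it is zero. Thus the cycles $\partial z$, one for each class, are supported on the edges of degree at least $3$, and they are linearly independent over $\Q$.

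By \eqref{excess} there are at most three such edges. It follows that there are exactly three, that they form a cycle $ab,bc,ca$, that each has degree $3$, and that there is only one class. Moreover, all the inequalities in \eqref{excess} except the first are equalities, so $(f_0,f_1,f_2)=(7,21,15)$. The triangle $abc$ is not in $\mathcal{C}$, for it would form a class by itself.

Let $t_j$ be the number of members of $\mathcal{C}$ having exactly $j$ vertices in $\{a,b,c\}$. Then $t_2=9$. The twelve edges joining $\{a,b,c\}$ to the other four vertices have degree $2$, so $2t_2+2t_1=24$. Hence $t_1=3$ and $t_0=3$. The three triangles on the other four vertices have a common vertex $o$, and each edge joining $o$ to one of the remaining three of these vertices lies in two of them. Since $oa$, $ob$, $oc$ have degree $2$, the triangles $oab$, $obc$, $oca$ must belong to $\mathcal{C}$. They form a class by themselves, which is a contradiction. Thus $p=2$.

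Finally, let $n=6$. Then \eqref{excess} gives $(f_0,f_1,f_2)=(6,15,10)$, and every edge has degree $2$. The link of each vertex is a $2$-regular graph on five vertices, hence a pentagon. So $\mathcal{C}$ generates a closed surface of Euler characteristic $1$, which is $\Pi$. As $\Pi$ contains every edge, $\rH_1(\Delta)$ is a quotient of $\rH_1(\Pi)\cong\Z/2\Z$. If a triple is not a face of $\Pi$, then the complement of its boundary in $\Pi$ retracts onto the complementary triangle. This boundary is therefore a non-separating curve, and it generates $\rH_1(\Pi)$. Since $\rH_1(\Delta)\ne0$, no such triple belongs to $\Delta$. Hence $\Delta=\Pi$.
\end{proof}

Together with Lemma \ref{2.1}, this yields the following.

\begin{cor}\label{4.2}
One has $\nu(2)\ge6$, and $\nu(p)\ge8$ for every odd prime $p$.
\end{cor}

It might seem easier to attain the bound six with semigroups of higher rank. In fact, only numerical semigroups can attain it.

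\begin{cor}\label{4.3}
Let $H$ be a positive affine semigroup of rank at least two with six minimal generators. Then the Betti numbers of $k[H]$ do not depend on $k$.
\end{cor}

\begin{proof}
Otherwise, by Theorem \ref{1.2} (1) and Proposition \ref{4.1}, we have $\Delta_h\cong\Pi$ for some $h\in H$. Each triangle of $\Delta_h$ is then the support of a factorization of $h$. Choose a non-zero linear form $\lambda$ on $\Q H$ with $\lambda(h)=0$, and put $\lambda_i=\lambda(a_i)$, where $a_1,\ldots,a_6$ are the generators. On each triangle, the $\lambda_i$ either all vanish or take both signs. In particular, both signs occur.

Let $V_+=\{i\mid\lambda_i\ge0\}$ and $V_-=\{i\mid\lambda_i\le0\}$. Every set of four vertices of $\Pi$ is the union of two triangles. Hence, if $|V_+|\ge4$, then $\lambda_i=0$ for all $i\in V_+$, which is impossible. The same applies to $V_-$. Therefore $V_+$ and $V_-$ are complementary triples, and no $\lambda_i$ vanishes. One of these triples is a face, a contradiction.
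\end{proof}

\section{The case of characteristics two and three}

Let $m\ge2$ be an integer. In this section we construct a numerical semigroup with $2m+2$ generators having a squarefree divisor complex with first homology $\Z/m\Z$. We set
$$n=2m+1,\qquad d=3\cdot4^m+1,\qquad a_i=\frac{d-(-2)^{i-1}}{3}\quad(1\le i\le n),$$
and $s=a_1+\cdots+a_n$. The $a_i$ are positive integers, and $a_1=4^m$ is prime to $d$. The indices $1,\ldots,n$ are read modulo $n$. With $b_1=\cdots=b_{n-1}=2$ and $b_n=3$, we have
\begin{equation}\label{loop}
b_ia_i+a_{i+1}=d\qquad(1\le i\le n).
\end{equation}
In other words, the $a_i$ are the weights of the polynomial $\sum_iX_i^{b_i}X_{i+1}$; weight systems of this cyclic kind appear, for example, in \cite{Ko}.

Let $\mathbf{e}_1,\ldots,\mathbf{e}_n$ be the standard basis of $\Z^n$. We put $\mathbf{p}_i=b_i\mathbf{e}_i+\mathbf{e}_{i+1}$, and we write $a\cdot u=\sum_{i=1}^na_iu_i$ for $u\in\Z^n$.

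\begin{lemma}\label{5.1}
Let $u\in\Z^n$ and assume that $a\cdot u=\ell d$ with $\ell\in\Z$. Then there are integers $c_1,\ldots,c_n$ such that $\sum_ic_i=\ell$ and $u_i=b_ic_i+c_{i-1}$ for all $i$.
\end{lemma}

\begin{proof}
The homomorphism $\Z^n\to\Z/d\Z$ given by $u\mapsto a\cdot u$ is surjective, and by \eqref{loop} its kernel contains $\mathbf{p}_1,\ldots,\mathbf{p}_n$. As $n$ is odd, the determinant of these vectors is $b_1\cdots b_n+1=d$. Hence they generate the kernel. Write $u=\sum_ic_i\mathbf{p}_i$; then $\ell d=a\cdot u=d\sum_ic_i$.
\end{proof}

For $1\le i\le n$, let $F_i=\{i,i+2,i+4,\ldots,i+2m\}$.

\begin{lemma}\label{5.2}
\begin{enumerate}[{\rm (1)}]
\item The solutions $u\in\N^n$ of $a\cdot u=d$ are $\mathbf{p}_1,\ldots,\mathbf{p}_n$.
\item The equation $a\cdot u=md-s$ has no solution in $\N^n$.
\item The supports of the solutions $u\in\N^n$ of $a\cdot u=(m+1)d-s$ are exactly $F_1,\ldots,F_n$.
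\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the $c_i$ as in Lemma \ref{5.1}, so that $\sum_ic_i=1$, and let $I=\{i\mid c_i<0\}$. For $i\in I$, the inequalities $u_i\ge0$ and $u_{i+1}\ge0$ give $c_{i-1}\ge2|c_i|$ and $c_{i+1}\ge1$. Thus the pairs $\{i-1,i\}$ with $i\in I$ are disjoint, and each contributes at least $1$ to $\sum_ic_i$. Hence $|I|\le1$. If $I=\{i\}$, then $c_{i+1}$ contributes at least $1$ more, which is impossible. So $I=\emptyset$, and $u$ is one of the $\mathbf{p}_i$.

(2), (3) Suppose that $u\in\N^n$ and $a\cdot u=\ell d-s$. Applying Lemma \ref{5.1} to $u+(1,\ldots,1)$, we get $u_i+1=b_ic_i+c_{i-1}$ with $\sum_ic_i=\ell$. Let $I=\{i\mid c_i\le0\}$. For $i\in I$ we have $c_{i-1}\ge1+2|c_i|$. Hence the pairs $\{i-1,i\}$ with $i\in I$ are disjoint, $|I|\le m$, and
$$\ell\ge\sum_{i\in I}(1+|c_i|)+(n-2|I|)\ge n-|I|\ge m+1.$$
This proves (2).

If $\ell=m+1$, then equality holds throughout. Thus $I$ consists of $m$ indices, no two of them consecutive, and $c_i$ equals $0$ on $I$ and $1$ elsewhere. The complements of such sets $I$ are exactly $F_1,\ldots,F_n$. Conversely, each such choice of the $c_i$ gives $u_i=0$ for $i\in I$ and $u_i\ge b_i-1>0$ for $i\notin I$. This proves (3).
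\end{proof}

Summing \eqref{loop}, we get $3s<nd\le3md$. Hence $a_0=md-s$ is positive, and by Lemma \ref{5.2} (2) it is a gap of $\langle a_1,\ldots,a_n\rangle$. The torsion appears when this gap is adjoined.

\begin{thm}\label{5.3}
Let $H=\langle a_0,a_1,\ldots,a_n\rangle$ and $h=a_0+d$. Then $H$ is a numerical semigroup of embedding dimension $2m+2$, and $\rH_1(\Delta_h)\cong\Z/m\Z$. Consequently, $\beta^k_{2,h}(H)$ equals $1$ if $m=0$ in $k$, and equals $0$ otherwise.
\end{thm}

\begin{proof}
Since $H$ contains the coprime integers $a_1$ and $d$, it is a numerical semigroup. Let us check that
\begin{equation}\label{twice}
d-a_0\notin H.
\end{equation}
If $m\ge4$, then $s<nd/3\le(m-1)d$, so $d-a_0=s-(m-1)d$ is negative. If $m=2$, then $H=\langle11,15,16,17,19,20\rangle$ and $d-a_0=29$. If $m=3$, then $H=\langle43,59,63,64,65,67,75,143\rangle$ and $d-a_0=50$. Thus \eqref{twice} holds in every case.

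The generator $a_0$ cannot be omitted, by Lemma \ref{5.2} (2). Suppose that some $a_i$ with $i\ge1$ is a sum of the other generators, and substitute this sum for one copy of $a_i$ in \eqref{loop}. By \eqref{twice}, the resulting expression for $d$ does not involve $a_0$. It is therefore a solution of $a\cdot u=d$ with $u_i=b_i-1>0$ and $u_{i+1}>0$, contrary to Lemma \ref{5.2} (1). Hence the embedding dimension is $n+1=2m+2$.

By \eqref{twice}, a factorization of $h$ involves $a_0$ at most once. Since $h=(m+1)d-s$, Lemma \ref{5.2} shows that $\Delta_h$ is generated by the sets
$$F_i\quad\text{and}\quad\{0,i,i+1\}\qquad(1\le i\le n),$$
where $0$ denotes the vertex corresponding to $a_0$. Thus $\Delta_h$ is obtained from the complex $\Gamma$ generated by $F_1,\ldots,F_n$ by attaching a disc along the $n$-gon with edges $\{i,i+1\}$.

We rename the vertices of $\Gamma$ by $v_j=2j$, for $j\in\Z/n\Z$. The facets of $\Gamma$ become $\{v_j,v_{j+1},\ldots,v_{j+m}\}$. Since $2m\equiv-1\pmod n$, the $n$-gon is the cycle $\delta=\sum_j[v_j,v_{j+m}]$. Every edge of $\Gamma$ is uniquely of the form $[v_j,v_{j+t}]$ with $1\le t\le m$, and inside a facet it is homologous to
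$$[v_j,v_{j+1}]+\cdots+[v_{j+t-1},v_{j+t}].$$
Therefore $\rH_1(\Gamma)$ is generated by the class of $\gamma=\sum_j[v_j,v_{j+1}]$, and $\delta$ is homologous to $m\gamma$. The cochain $[v_j,v_{j+t}]\mapsto t$ is a cocycle on each facet, hence on $\Gamma$, and its value on $\gamma$ is $n\ne0$. So $\rH_1(\Gamma)\cong\Z$, and
$$\rH_1(\Delta_h)\cong\rH_1(\Gamma)/\Z[\delta]\cong\Z/m\Z.$$
The last assertion follows from Theorem \ref{1.2} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3} {\rm (1)}]
Theorem \ref{5.3} with $m=2$ and $m=3$ gives $\nu(2)\le6$ and $\nu(3)\le8$, in view of Lemma \ref{2.1}. The lower bounds are Corollary \ref{4.2}.
\end{proof}

We end the paper with the two extremal examples.

\begin{ex}\label{5.4}
\begin{enumerate}[{\rm (1)}]
\item Let $H=\langle11,15,16,17,19,20\rangle$ and $h=69$. The element $h$ has exactly ten factorizations:
$$\begin{array}{ll}
20+2\cdot16+17,\qquad&3\cdot11+17+19,\\
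20+2\cdot17+15,&2\cdot11+15+2\cdot16,\\
20+2\cdot15+19,&16+2\cdot17+19,\\
20+2\cdot19+11,&2\cdot11+2\cdot15+17,\\
20+3\cdot11+16,&15+16+2\cdot19.
\end{array}$$
Their supports are the ten triangles of $\Pi$. Hence $\beta^k_{2,69}(H)=\beta^k_{3,69}(H)=1$ in characteristic $2$, while both numbers vanish in every other characteristic.
\item Let $H=\langle43,59,63,64,65,67,75,143\rangle$ and $h=336$. The complex $\Delta_h$ is generated by seven tetrahedra and seven triangles, and $\beta^k_{2,336}(H)\ne0$ if and only if $k$ has characteristic $3$.
\end{enumerate}
\end{ex}

\begin{thebibliography}{99}

\bibitem{BD} B. Bagchi and B. Datta, \emph{Combinatorial triangulations of homology spheres}, Discrete Math. \textbf{305} (2005), 1--17.

\bibitem{B} A. Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem{BT} A. Bj\"orner and M. Tancer, \emph{Combinatorial Alexander duality---a short and elementary proof}, Discrete Comput. Geom. \textbf{42} (2009), 586--593.

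\bibitem{BH} W. Bruns and J. Herzog, \emph{Semigroup rings and simplicial complexes}, J. Pure Appl. Algebra \textbf{122} (1997), 185--208.

\bibitem{CM} A. Campillo and C. Mariju\'an, \emph{Higher order relations for a numerical semigroup}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{3} (1991), 249--260.

\bibitem{EFF} P. Erd\H{o}s, P. Frankl, and Z. F\"uredi, \emph{Families of finite sets in which no set is covered by the union of $r$ others}, Israel J. Math. \textbf{51} (1985), 79--89.

\bibitem{Kal} G. Kalai, \emph{Enumeration of $\Q$-acyclic simplicial complexes}, Israel J. Math. \textbf{45} (1983), 337--351.

\bibitem{Kat} M. Katzman, \emph{Characteristic-independence of Betti numbers of graph ideals}, J. Combin. Theory Ser. A \textbf{113} (2006), 435--454.

\bibitem{Ko} J. Koll\'ar, \emph{Is there a topological Bogomolov--Miyaoka--Yau inequality?}, Pure Appl. Math. Q. \textbf{4} (2008), 203--236.

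\bibitem{MS} A. Moscariello and A. Sammartano, \emph{Open problems on relations of numerical semigroups}, arXiv:2406.00790.

\bibitem{N} A. Newman, \emph{Small simplicial complexes with prescribed torsion in homology}, Discrete Comput. Geom. \textbf{62} (2019), 433--460.

\bibitem{R} G. A. Reisner, \emph{Cohen--Macaulay quotients of polynomial rings}, Adv. Math. \textbf{21} (1976), 30--49.

\end{thebibliography}

\end{document}
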